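# Two weighted blow-ups compute the minimal log discrepancy on a smooth threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak a$ be an arbitrary $\mathbb R$-ideal on a smooth threefold in characteristic zero. We prove that its minimal log discrepancy at a closed point is computed by a divisor obtained by at most two weighted blow-ups. This settles the three-dimensional case, in characteristic zero, of a conjecture of Ishii, who proved it for ideals satisfying a generality condition. The bound is optimal.

## 0. Introduction

**0.1.** We work over an algebraically closed field $k$ of characteristic zero. Let $o$ be a closed point of a smooth variety $V$, and let $\mathfrak a=\prod\mathfrak a_i^{e_i}$ be a product of non-zero ideals with positive real exponents. The minimal log discrepancy $\operatorname{mld}(o;V,\mathfrak a)$ is the infimum of the log discrepancies $a(E;V,\mathfrak a)$ of the prime divisors $E$ over $V$ with centre $o$. Such a divisor *computes* it if it attains the infimum or, when the infimum is $-\infty$, if its log discrepancy is negative.

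On a surface, one weighted blow-up always produces a computing divisor. This is a theorem of Kawakita [4], extended to positive characteristic in [2]. On a threefold one is not enough, as the function $(x^2+y^2+z^2)^2+x^5+y^5+z^5$ with exponent $7/10$ shows [3, Example 3.3]. Ishii proposed the following.

**Conjecture 0.2** ([3, Conjecture 1.4]). *If $\dim V=N\ge3$, then $\operatorname{mld}(o;V,\mathfrak a)$ is computed by a divisor obtained by at most $N-1$ weighted blow-ups.*

This is a weighted analogue of the boundedness conjecture of Mustaţă and Nakamura [9], which Kawakita [5] proved for smooth threefolds. The bound there depends on the exponents, while the bound in Conjecture 0.2 does not. Ishii [3] proved Conjecture 0.2 for $N=3$, in any characteristic, for "general" ideals. Generality requires the transforms of the ideal to have order at most one along certain curves on the first two exceptional divisors. For the special class of purely log terminal blow-ups, see the description by Kudryavtsev [8].

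We remove the generality condition.

**Theorem 0.3.** *Let $V$ be a smooth threefold over $k$. For every closed point $o$ and every $\mathbb R$-ideal $\mathfrak a$, the value $\operatorname{mld}(o;V,\mathfrak a)$ is computed by a divisor obtained by at most two weighted blow-ups.*

We do not treat positive characteristic or $N\ge4$. Nor do we treat the stronger [3, Conjecture 1.3], which asks for a divisor that improves a given one for many ideals at once.

**0.4.** In §1 we collect estimates on a weighted blow-up. Lemmas 1.3–1.5 follow the method of [4] and [3], and Proposition 1.6 adapts the usual vanishing argument for an isolated non-klt point. In §2 we minimize log discrepancies in one variable and show that the minimum is given by an ideal in the other two. This is a non-archimedean relative of the root-cluster estimates of Phong and Sturm [10]. In §3 we deduce an inequality for a divisor that cannot be improved by two weighted blow-ups. In §4 we choose the first blow-up so that this inequality fails.

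## 1. Estimates on a weighted blow-up

**1.1.** From now on $\dim V=3$, and we shrink $V$ around $o$ freely. A *valuation* is a positive rational multiple of the order along a prime divisor, and we identify a prime divisor with its order. We write $A_U(u)$ for the log discrepancy of $u$ over a smooth space $U$.

In §§1–3 we fix a log canonical pair $(V,\Delta)$ with
$$\Delta=\tfrac1b\operatorname{div}f,\qquad f\in\mathcal O_{V,o},\quad b\in\mathbb Z_{>0},$$
and put $a(u)=A_V(u)-u(\Delta)\ge0$.

Let $\pi:X\to V$ be the weighted blow-up of regular parameters $x,y,z$ with weights $w_1,w_2,w_3$ having no common factor. Put $|w|=\sum w_i$, and let $S=\mathbb P(w_1,w_2,w_3)$ be the exceptional divisor. A *form* is a weighted homogeneous polynomial.

A point of $S$ is *free* if the weights of the coordinates not vanishing there have no common factor. At a free point $X$ and $S$ are smooth, and $S$ is defined by a Laurent monomial $\tau$ of weight one. Write $f=\tau^Nf_1$ with $\tau\nmid f_1$, and put $t=a(S)=|w|-N/b$. Near a free point,
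$$a(u)=A_X(u)+(t-1)u(\tau)-u(f_1)/b.\tag{1}$$

A *two-step divisor* is such an $S$, or the exceptional divisor of a weighted blow-up of such an $X$ at a free point, closed or not. These divisors are obtained by at most two weighted blow-ups in the sense of [3].

**1.2.** Let $E$ be a prime divisor with valuation $v$. Suppose that its centre $\xi$ is $o\in V$ or a free point on $X$. Take regular parameters $y_i$ at $\xi$, with $y_1=\tau$ in the second case. Let $u$ be the monomial valuation with $u(y_i)=v(y_i)$, and let $F$ be the exceptional divisor of the corresponding weighted blow-up.

The $u$-initial forms of the functions $\varphi$ with $v(\varphi)>u(\varphi)$ generate a homogeneous prime ideal $\mathfrak p\subset k(\xi)[y_1,y_2,\dots]$. It contains no $y_i$, and it defines the centre of $E$ on $F$. In particular $E=F$ if $\mathfrak p=0$.

The sum $\sum v(y_i)$ is bounded by a log discrepancy of $v$, so we can choose the parameters to maximize it. We then call them *maximal*. For maximal parameters, no form in $\mathfrak p$ contains a monomial $y_i$ other than the fixed parameter $\tau$. Otherwise that form could replace $y_i$.

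**Lemma 1.3.** *Suppose that $\xi\in X$, that $\mathfrak p=(h)$, and that $h^{b+1}$ does not divide $\operatorname{in}_u(f_1)$. Then $a(F)\le a(E)$.*

*Proof.* At the centre of $E$, both $F$ and the blown-up space are smooth, and the strict transform of $S$ is absent. The strict transform $\Delta_2$ of $\Delta$ satisfies $\operatorname{mult}(\Delta_2|_F)\le1$ there. By inversion of adjunction [7, Theorem 5.50], $F+\Delta_2$ is log canonical there. Hence $a(E)\ge v(F)a(F)\ge a(F)$. ∎

**Lemma 1.4.** *Suppose that the centre of $E$ on $X$ is a curve $C\subset S$ with free generic point, and that $\operatorname{ord}_C(f_1|_S)\le2b$. Then $a(F)\le a(E)$ for some two-step divisor $F$.*

*Proof.* Take maximal parameters $\tau,y_2$. We may assume $\mathfrak p=(h)\neq0$. If $h$ were linear in $y_2$, it would be a constant multiple of $y_2-c\tau^j$, contrary to maximality. So $\deg_{y_2}h\ge2$. Since $\deg_{y_2}\operatorname{in}_u(f_1)\le2b$, Lemma 1.3 applies. ∎

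**Lemma 1.5.** *Let $P\in S$ be a free closed point. Let $h$ be an irreducible form of degree $e$ whose curve passes through $P$ and is smooth there. Then every non-zero form $\varphi$ satisfies*
$$\operatorname{ord}_P\varphi\le\frac{\deg\varphi}{\min\{e,\ w_1w_2w_3/e\}}.$$

*Proof.* Write $\varphi=h^i\varphi'$ with $h\nmid\varphi'$. By the weighted Bézout theorem,
$$\operatorname{ord}_P\varphi\le i+(\deg\varphi-ie)\,e/(w_1w_2w_3).\qquad∎$$

**Proposition 1.6.** *Let $P\in S$ be a free closed point. Let $n_0\in\mathbb Z_{>0}$, $e>0$ and $\mu\ge0$ satisfy the following conditions.*

1. *There is no non-zero form of degree $n_0$, and no non-zero form of smaller degree vanishes at $P$.*
2. *$\operatorname{mult}_PC\le e\,(-S\cdot C)$ for every curve $C\subset S$.*
3. *$a(u)\ge\mu\,u(S)$ whenever the centre of $u$ is $S$ or a curve on $S$ through $P$.*

*Then every valuation $u$ with centre $P$ satisfies*
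$$a(u)\ge\mu\,u(S)+\frac{n_0+\mu}{e}\,u(\mathfrak m_P).$$

*Proof.* Replacing $\Delta$ by $(1-\varepsilon)\Delta$ and passing to the limit, we may assume that $\Delta$ is klt. Take rational numbers $\mu'<\mu$ and $\theta>0$ with $\theta e<n_0+\mu'$, and put
$$\lambda(F)=a(F)-\mu'F(S)-\theta F(\mathfrak m_P).$$
It suffices to show that $\lambda(F)>0$ for all $F$ with centre $P$. Suppose that $\lambda(F_0)\le0$ for one of them.

Take a projective log resolution $\psi:Y\to X$ of $S$, $\Delta$ and $\mathfrak m_P$ on which $F_0$ appears. Write $\mathfrak m_P\mathcal O_Y=\mathcal O_Y(-M)$, and put
$$L=\big\lceil K_Y-(\pi\psi)^*(K_V+\Delta)-(n_0+\mu')\psi^*S-\theta M\big\rceil,\qquad\mathcal J=\psi_*\mathcal O_Y(L).$$
A rational function $\varphi$ is a section of $L$ along $F$ exactly when $F(\varphi)>n_0F(S)-\lambda(F)$.

By condition 2, the divisor $-(n_0+\mu')\psi^*S-\theta M$ is nef over $V$. The relative Kawamata–Viehweg theorem [6, Theorem 1-2-3] gives $R^1(\pi\psi)_*\mathcal O_Y(L)=0$, and therefore $R^1\pi_*\mathcal J=0$.

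By condition 3 and the klt assumption, $\tau^{n_0}$ is a section of $\mathcal J$ on a punctured neighbourhood of $P$. Let $\mathcal J'$ be obtained by adjoining $\tau^{n_0}$ to $\mathcal J$ at $P$. Then $\mathcal J'/\mathcal J$ is supported at $P$. By the vanishing, there is a section $\varphi$ of $\pi_*\mathcal J'$ with $\varphi-\tau^{n_0}\in\mathcal J_P$. Since $\Delta$ is effective, $\varphi$ is regular on $V\setminus\{o\}$, hence on $V$.

Now $F_0(\varphi-\tau^{n_0})>n_0F_0(S)$, so $F_0(\varphi)=n_0F_0(S)$. Thus the leading form of $\varphi$ either has degree $n_0$, or has smaller degree and vanishes at $P$. This contradicts condition 1. ∎

If all weights are at least $2$, then condition 1 holds with $n_0=1$. Condition 2 always holds for some $e$, because $-S$ is $\pi$-ample.

## 2. Clusters of roots

**2.1.** Let $R$ be the henselization of $k[\tau,\eta]$ at the origin. Let $u$ be a valuation over $\operatorname{Spec}R$, extended to an algebraic closure $\Omega$ of the fraction field. For $\omega\in\Omega$ and $s\in\mathbb Q$, the disc $B(\omega,s)=\{\rho:u(\rho-\omega)\ge s\}$ defines a valuation
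$$u_{\omega,s}\Big(\sum c_i(\zeta-\omega)^i\Big)=\min_i\,(u(c_i)+is).$$
Every valuation over $\operatorname{Spec}R[\zeta]$ that restricts to $u$ is of this form, since it is a point of type 2 in the sense of [1, 1.4.4]. Moreover,
$$A_{R[\zeta]}(u_{\omega,s})=A_R(u)+s.\tag{2}$$
Indeed, the left side is the order of $d\tau\wedge d\eta\wedge d\zeta$ as a logarithmic form. In characteristic zero this order is unchanged by finite extensions (cf. [7, Proposition 5.20]). So we may adjoin $\omega$ and replace $d\zeta$ by $d(\zeta-\omega)$.

Let $G\in R[\zeta]$ have degree $m$ with $b<m\le2b$, and no root of multiplicity greater than $b$. We count roots with multiplicity, and put
$$\Phi_G(u)=\sup_{\omega,s}\big(u_{\omega,s}(G)/b-s\big).$$
Any two discs containing more than $b$ roots have a root in common. Hence there is a smallest such disc, which we call the *cluster disc*.

**Lemma 2.2.**

*(i) The supremum is attained at the cluster disc, and also at any disc containing exactly $b$ roots.*

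*(ii) There are a non-zero ideal $I\subset R$ and an integer $\nu>0$ such that $\Phi_G(u)=u(I)/\nu$ for all $u$.*

*Proof.* Let $G_m$ be the leading coefficient and $\rho_1,\dots,\rho_m$ the roots. For a set $T$ of $m-b$ disjoint ordered pairs of indices, put $\delta_T=G_m\prod_{(i,j)\in T}(\rho_i-\rho_j)$.

Fix a disc $B(\omega,s)$ and put $s_i=\min\{s,u(\rho_i-\omega)\}$. Then $s_i\le s$ and $s_i+s_j\le s+u(\rho_i-\rho_j)$. Therefore
$$u_{\omega,s}(G)=u(G_m)+\sum s_i\le u(\delta_T)+bs.\tag{3}$$

Each disc in (i) contains at least $b$ roots, and each of its maximal open subdiscs contains at most $b$. Number the roots in the disc first, listing those in the same open subdisc consecutively. Pair $i$ with $i+b$ for $i\le m-b$. For this $T$, equality holds in (3). This proves (i), and shows that $b\,\Phi_G(u)=\min_Tu(\delta_T)$.

The product of $G_m$ with any set of roots of distinct indices is integral over $R$. So the $\delta_T$ are integral over $R$, and they are permuted by the Galois group. Hence $\prod_T(Z-\delta_T)=Z^J+\sum c_iZ^{J-i}$ has coefficients in $R$. Since $\min_Tu(\delta_T)=\min_iu(c_i)/i$, we may take $I=(c_i^{J!/i})_i$ and $\nu=J!\,b$. ∎

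**2.3.** Let $\varphi$ be a general linear combination of generators of $I$. Define $n,\sigma\ge0$ by
$$\varphi=\tau^{\nu n}\varphi_1,\qquad\operatorname{ord}_\eta(\varphi_1|_{\tau=0})=\nu\sigma<\infty.$$
Let $u_\varepsilon$ be the monomial valuation with weights $(1,\varepsilon)$. Then
$$\Phi_G(\operatorname{ord}_\tau)=n,\qquad\Phi_G(u_\varepsilon)=n+\sigma\varepsilon\quad\text{for small }\varepsilon>0.$$

**Lemma 2.4.** *Let $u$ be an integer-valued valuation centred at the closed point of $\operatorname{Spec}R$. Put $p=u(\tau)$ and $q=u(\eta)$.*

*(i) If $u$ is monomial in $\tau,\eta$, then $\Phi_G(u)\le np+\sigma q$.*

*(ii) Suppose that $u$ is not monomial, that $u(\eta-c\tau^j)\le q$ for all $c\in k$ and $j\ge1$, and that $\sigma\le1$. Then $A_R(u)-\Phi_G(u)\ge(1-n)p+\frac12$.*

*Proof.* Put $\Gamma=\frac1\nu\operatorname{div}\varphi_1$, so that $\Phi_G(u)\le np+u(\Gamma)$. Let $u_0$ be the monomial valuation with weights $(p,q)$. The monomial $\eta^{\nu\sigma}$ occurs in $\varphi_1$, so $u_0(\Gamma)\le\sigma q$. This gives (i).

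For (ii), let $Y$ be the weighted blow-up defined by $u_0$, with exceptional curve $C$. Let $\Gamma'$ be the strict transform of $\Gamma$. The centre of $u$ is a point of $C$ with equation $\eta^{p'}=c\tau^{q'}$, and $p'\ge2$ by hypothesis. The initial form of $\varphi_1$ has $\eta$-degree at most $\nu\sigma$. Hence $\Gamma'|_C$ has multiplicity at most $1/2$ at this point, and $C+2\Gamma'$ is log canonical there. Consequently
$$A_R(u)-p-u(\Gamma)=(q-u_0(\Gamma))+(A_Y(u)-u(C)-u(\Gamma'))\ge\tfrac12(A_Y(u)-u(C))\ge\tfrac12.\qquad∎$$

## 3. Divisors centred at an admissible point

**3.1.** We call a free closed point $P\in S$ *admissible* if all weights are at least $2$ and every non-zero form satisfies $\operatorname{ord}_P\varphi\le2\deg\varphi/|w|$. Fix such a point, and put
$$m=\operatorname{ord}_P(f_1|_S),\qquad D=m/b.$$
Since $t\ge0$, we have $D\le2$.

Assume $D>1$. Choose regular parameters $\tau,\eta,\zeta$ at $P$ such that $f_1(0,0,\zeta)$ has order $m$. We pass to the henselization at $P$, which preserves value groups and log discrepancies. For a valuation whose centre is a curve through $P$, we choose a branch of that curve.

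By Weierstrass preparation, $f_1$ is a unit times a monic polynomial $G\in R[\zeta]$ of degree $m$. As $\Delta$ is log canonical, $G$ has no root of multiplicity greater than $b$. So §2 applies and gives $n$ and $\sigma$. Put $\mu=t-n$.

Let $u$ be a valuation of $R$ that is centred at the closed point or is a multiple of $\operatorname{ord}_\tau$. By (1) and (2), the minimum of $a$ over the extensions of $u$ is
$$A_R(u)+(t-1)u(\tau)-\Phi_G(u).\tag{4}$$
It is attained at the cluster disc.

**Lemma 3.2.**

*(i) We have $\mu\ge0$. If $n_0$ and $e$ satisfy conditions 1 and 2 of Proposition 1.6, then $1-\sigma\ge(n_0+\mu)/e$. In particular $\sigma<1$.*

*(ii) There is $r_0\ge0$ with the following property. For each integer $p>0$, some two-step divisor $F$ satisfies*
$$a(F)\le p\mu+\min\big\{(D-1)\{pr_0\},\ 1-\{pr_0\}\big\}\le p\mu+\frac{D-1}{D},$$
*where $\{\,\}$ denotes the fractional part.*

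*Proof.* (i) For $u=\operatorname{ord}_\tau$, the value (4) is $\mu$. Hence $\mu\ge0$. This also gives condition 3 of Proposition 1.6, except for valuations centred on the curve $\tau=\eta=0$. That curve is not contained in $\operatorname{div}f_1$, so for these valuations $a(u)\ge t\,u(S)\ge\mu\,u(S)$.

The coefficient of $\zeta^i$ in $G|_{\tau=0}$ has order at least $m-i$ in $\eta$. So for small $\varepsilon$, all roots of $G$ have $u_\varepsilon$-value at least $\varepsilon$. The valuation $\tilde u$ of the cluster disc over $u_\varepsilon$ therefore has centre $P$, and
$$\tilde u(S)=1,\qquad\tilde u(\mathfrak m_P)=\varepsilon,\qquad a(\tilde u)=\mu+(1-\sigma)\varepsilon.$$
Now apply Proposition 1.6.

(ii) Let $B(\omega,r_0)$ be the cluster disc over $\operatorname{ord}_\tau$. It is unique, so it is stable under the decomposition group. The mean of the roots in it belongs to the disc, and is fixed by this group. By approximation we may therefore take $\omega\in\operatorname{Frac}R$.

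Put $u=p\operatorname{ord}_\tau$. The function $s\mapsto a(u_{\omega,s})$ takes the value $p\mu$ at $s=pr_0$, and its slopes lie between $1-D$ and $1$. Round $pr_0$ to an integer $s$, downwards or upwards according to which term of the minimum is smaller. Then $u_{\omega,s}$ satisfies the stated bound.

This valuation is integer-valued, so the underlying prime divisor satisfies the bound as well. If $s=0$, that divisor is $S$. Otherwise its centre is a curve on $S$ through $P$, and Lemma 1.4 applies because $m\le2b$. ∎

**Proposition 3.3.** *Let $E$ be a prime divisor with valuation $v$, centred at an admissible point $P$. Put $p=v(\tau)$. Suppose that $a(F)>a(E)$ for every two-step divisor $F$. Then $D>1$, and the following hold for suitable parameters as in 3.1.*

*(i) We have*
$$p\mu+(1-\sigma)+(2-D)\le a(E)<p\mu+\frac{D-1}{D}.$$
*In particular $D>8/5$.*

*(ii) Let $\tau,\xi$ be part of a system of regular parameters at $P$. If $\operatorname{in}_v\xi$ is algebraic over $k(\operatorname{in}_v\tau)$, then $p$ divides $v(\xi)$.*

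*Proof.* If $D\le1$, inversion of adjunction gives $a(E)\ge pt\ge a(S)$, which is excluded. So $D>1$.

Choose maximal parameters $\tau,\eta,\zeta$ with $q=v(\eta)\le r=v(\zeta)$. Let $u$ and $\mathfrak p$ be as in 1.2. Replace $\eta$ by $\eta+c\zeta$ for general $c\in k$. This preserves maximality and $u$, and puts us in the situation of 3.1. If $q=r$ and $\mathfrak p=(h)$, it also makes $\deg_\zeta h$ equal to the total degree of $h$ in $\eta,\zeta$.

The upper bound in (i) follows from Lemma 3.2(ii).

*Step 1. The restriction $v'$ of $v$ to $R$ is monomial.*

Otherwise (4) and Lemma 2.4(ii) give $a(E)\ge p\mu+\frac12$. This contradicts the upper bound, since $D\le2$.

*Step 2. We have $\mathfrak p=(h)$ with $h=h_1\zeta-h_0$, where $h_0,h_1\in k[\tau,\eta]$ are coprime and $h_1$ is not constant. Moreover $r>q$.*

Since $E$ is not a two-step divisor, $\mathfrak p\ne0$. By Step 1, $\mathfrak p\cap k[\tau,\eta]=0$. So $\mathfrak p=(h)$, where $h$ involves $\zeta$.

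By Lemma 1.3, the multiplicity $M$ of $h$ in $\operatorname{in}_u(f_1)$ is greater than $b$. The $\zeta$-degree $J$ of $\operatorname{in}_u(f_1)$ is at most $m\le2b$. Hence $h$ is linear in $\zeta$. By maximality, $h_1$ is not constant.

If $q=r$, then $h$ has total degree one in $\eta,\zeta$. Being homogeneous with $h_1$ non-constant, it is then divisible by $\tau$. This is impossible, so $r>q$.

We can now prove (ii). We have $u(\xi)\le r<u(h)$, so $v(\xi)=u(\xi)$. Thus $\operatorname{in}_v\xi$ lies in the fraction field of $k[\tau,\eta,\zeta]/(h)$, which is $k(\tau,\eta)$. If it is algebraic over $k(\tau)$, it is a constant times a power of $\tau$.

*Step 3. The polynomial $h_1$ is a constant times a power of $\tau$.*

Suppose that $h_1$ has an irreducible factor $Q$ not proportional to $\tau$. We construct another log canonical divisor that violates Lemma 3.2(i).

The fields $\tau^{w_1}\partial_x$, $\tau^{w_2}\partial_y$, $\tau^{w_3}\partial_z$ form a basis of the vector fields logarithmic along $S$ at $P$. So one of them, say $\tau^{w_i}\partial$, sends $\zeta$ to a unit. Since $r>q$, the operator $\partial$ acts on $u$-initial forms involving $\zeta$ as a non-zero constant times $\tau^{-w_i}\partial_\zeta$.

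If $J=M$, put $f'=f$. Otherwise put $f'=\partial^{J-M}f+cf$ for general $c\in k$. The divisor $\frac1M\operatorname{div}f$ is log canonical because $M>b$. By Bertini's theorem on a log resolution of the pencil, so is $\Delta'=\frac1M\operatorname{div}f'$.

Write $f'=\tau^{N'}f_1'$ as in 1.1. Then $\operatorname{in}_u(f_1')$ has $\zeta$-degree $M$, and its leading coefficient is divisible by $Q^M$.

Put $m'=\operatorname{ord}_P(f_1'|_S)$. Admissibility gives $m'\le2M$. Change $\eta$ once more by a general multiple of $\zeta$; this does not affect initial forms, since $r>q$. Then $\zeta^{m'}$ occurs in $f_1'$, so $m'r\ge u(f_1')>Mr$. Thus 3.1 applies to $\Delta'$ with $M$ in place of $b$. Denote the resulting objects by $G',\Phi',I',\nu',\sigma'$.

Let $u'$ be the monomial valuation with weights $(p,q)$ on $R$. The disc $B(0,r)$ over $u'$ contains exactly $M$ roots of $G'$. By Lemma 2.2(i),
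$$\Phi'(u')=u(G')/M-r.$$

Perturb $u'$ at the point $Q=0$ of its exceptional curve. This gives valuations $u'_\varepsilon$ with
$$u'_\varepsilon(\varphi)=u'(\varphi)+\varepsilon\operatorname{ord}_Q(\operatorname{in}_{u'}\varphi)$$
for each fixed $\varphi$ and small $\varepsilon>0$. Consider separately the terms of $G'$ of $\zeta$-degree less than, equal to, and greater than $M$. For small $\varepsilon$ we obtain
$$(u'_\varepsilon)_{0,\,r-M\varepsilon}(G')\ge u(G')+M\varepsilon-M^2\varepsilon.$$
Therefore $\Phi'(u'_\varepsilon)\ge\Phi'(u')+\varepsilon$.

It follows that the $u'$-initial form of a general element of $I'$ is divisible by $Q^{\nu'}$. Its $\eta$-degree is thus at least $\nu'$. That degree is also at most $\nu'\sigma'$. Hence $\sigma'\ge1$, contrary to Lemma 3.2(i).

*Step 4. The lower bound in (i).*

We return to $\Delta$ and the parameters of Steps 1 and 2. By Step 3 we may write $h=\tau^i\zeta-h_0$ with $i\ge1$, where $h_0$ contains a monomial $\eta^l$. Then $v(h)\ge lq+1$.

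Apply §2 to the polynomial
$$\widetilde G=G\,h^{2b-m},$$
which has degree $2b$. For small $\varepsilon$, the root of $h$ has negative $u_\varepsilon$-value, while the roots of $G$ have positive value. So $G$ and $\widetilde G$ have the same cluster disc over $u_\varepsilon$, and $h$ has value $l\varepsilon$ on it. Hence
$$\Phi_{\widetilde G}(u_\varepsilon)=n+\big(\sigma+(2-D)l\big)\varepsilon.$$

Write $v=v'_{\omega,s}$. By Lemma 2.4(i) applied to $\widetilde G$,
$$v(G)/b+(2-D)v(h)-s\le np+\sigma q+(2-D)lq.$$
Together with (1) and (2), this gives
$$a(E)=tp+q+s-v(G)/b\ge p\mu+(1-\sigma)q+(2-D).$$
The lower bound follows, since $\sigma<1$ and $q\ge1$.

Finally, the two bounds give $2-D<(D-1)/D$. Hence $D>(1+\sqrt5)/2>8/5$. ∎

## 4. The choice of the first blow-up

**Lemma 4.1.** *It suffices to prove the following: for every log canonical pair $(V,\Delta)$ as in 1.1, some two-step divisor computes $\operatorname{mld}(o;V,\Delta)$.*

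*Proof.* Suppose first that $\operatorname{mld}(o;V,\mathfrak a)=-\infty$. For large $L$, the $\mathbb R$-ideal $\mathfrak b=\prod(\mathfrak a_i+\mathfrak m_o^L)^{e_i}$ has log canonical threshold $c<1$, and $\operatorname{mld}(o;V,\mathfrak b^c)=0$. A divisor $F$ computing this value satisfies $A_V(F)=cF(\mathfrak b)<F(\mathfrak a)$. So we may assume that $(V,\mathfrak a)$ is log canonical near $o$.

Take a log resolution $Y$ of $\mathfrak m_o\prod\mathfrak a_i$, with simple normal crossing divisor $\sum E_j$. Put $a_j=a(E_j;V,\mathfrak a)$. For $F$ with centre $o$,
$$a(F;V,\mathfrak a)=A_{Y,\sum E_j}(F)+\sum_jF(E_j)\,a_j,$$
and $F(E_j)\ge1$ for some $E_j$ lying over $o$.

The set of computing divisors therefore depends only on which $a_j$ vanish, and on which $E_j$ over $o$ have the least $a_j$. The $a_j$ are affine functions of the exponents with rational coefficients. So we may make the exponents rational without changing this set.

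Now replace $\mathfrak a_i^{e_i}$ by the sum of $L$ general members of $\mathfrak a_i$, each with coefficient $e_i/L\le\frac12$. In the displayed formula only the first term changes. It remains between half its former value and its former value. So the set of computing divisors is again unchanged. ∎

**4.2. Proof of Theorem 0.3.** Let $E$, with valuation $v$, compute $\operatorname{mld}(o;V,\Delta)$. Assume for a contradiction that $a(F)>a(E)$ for every two-step divisor $F$.

Choose maximal parameters $x,y,z$ at $o$, with weights $w_1\le w_2\le w_3$. Let $\mathfrak p$ be as in 1.2, and let $Z\subset S$ be the centre of $E$. It is a curve or a point, and its generic point is free.

If $Z$ is a curve of degree $e\ge|w|/2$, then $\operatorname{ord}_Z(f_1|_S)\le N/e\le2b$, and Lemma 1.4 gives a contradiction. This covers every curve whose equation involves $z$. Indeed, the equation has no linear monomial, so $e\ge w_1+w_3>w_2$.

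Thus $\mathfrak p\cap k[x,y]\ne0$. After rescaling $x$, the ideal $\mathfrak p$ contains
$$g=y^\alpha-x^\beta,\qquad(w_1,w_2)=(\ell\alpha,\ell\beta),\qquad\gcd(\alpha,\beta)=1.$$
By maximality, $2\le\alpha<\beta$. Put $d=\alpha\beta$ and $\gamma=w_3/\ell\in\mathbb Q$.

If $\gamma\le d$, then $|w|<2\ell d=2\deg g$, so $Z$ must be a point. This leaves four cases. In Cases 1 and 2 we change the weights of the first blow-up, and $S,\tau,t,D$ refer to the new blow-up.

**Case 1: $\gamma>d$.** Use the weights $(\alpha,\beta,d)$. The centre of $E$ is the free point $P=\{g=z=0\}$. Lemma 1.5 with $h=g$ shows that $P$ is admissible, and that
$$D\le(\alpha+\beta+d-t)/d.$$

Put $n_0=d-\alpha-\beta$. Every form of degree less than $d$ is a multiple of a single monomial in $x,y$, and no monomial has degree $n_0$. So condition 1 of Proposition 1.6 holds. Condition 2 holds with $e=d$, because $g$ and $z$ have degree $d$ and $P$ is their only common zero on $S$.

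By Lemma 3.2(i) and Proposition 3.3(i),
$$p\mu+\frac{2n_0+\mu+t}{d}\le a(E)<p\mu+\frac{D-1}{D}\le p\mu+\frac12.\tag{5}$$
If $(\alpha,\beta)\ne(2,3)$, then $n_0/d\ge3/10$, and (5) is impossible.

Let $(\alpha,\beta)=(2,3)$. Since $a(E)<a(S)=t$, the first inequality of (5) gives $t>(2+7\mu)/5$. Hence
$$\frac{2+\mu+t}{6}>\frac{2+2\mu}{5},\qquad a(E)>\frac{2+7\mu}{5},\qquad D<\frac95.$$
Now (5) gives $(2+2\mu)/5<4/9$, so $\mu<1/9$.

One of $r_0$ and $2r_0$ lies within $1/3$ of an integer. Lemma 3.2(ii), applied with the integer $1$ or $2$, gives a two-step divisor $F$ with
$$a(F)\le2\mu+\tfrac13<\frac{2+7\mu}{5}<a(E).$$
This is a contradiction.

**Case 2: $Z$ is a point, $\gamma\notin\mathbb Z$ and $\gamma>\alpha+\beta$.** Use the weights $(\alpha,\beta,\alpha+\beta)$. The centre of $E$ is again $P=\{g=z=0\}$. It is admissible by Lemma 1.5 with $h=g$, since $\alpha+\beta\le d$.

As $Z$ is a point, the $v$-initial forms of $x$ and $z$ are algebraically dependent. So the parameter $\xi=z/\tau^{\alpha+\beta}$ satisfies the hypothesis of Proposition 3.3(ii). But $v(\xi)/v(\tau)=\gamma-\alpha-\beta$ is not an integer, a contradiction.

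**Case 3: $Z$ is a point, $\gamma\notin\mathbb Z$ and $\gamma<\alpha+\beta$.** Keep the original weights, and put $P=Z$. Here $\ell\ge2$. Lemma 1.5 with $h=g$ has denominator $\min\{\ell d,\ell w_3\}$, and
$$\frac{|w|}{\ell w_3}<\frac32,\qquad\frac{|w|}{\ell d}<\frac{2(\alpha+\beta)}{d}\le\frac53.$$
So $P$ is admissible, and Proposition 3.3(i) gives $D>8/5$. This forces $(\alpha,\beta)=(2,3)$ and $N/b\ge6\ell D$.

Let $F$ be the divisor with weights $(2,3,5)$. Since $w_3<5\ell$, we have $\ell F(f)\ge N$. Therefore
$$a(F)\le10-6D<2-D\le a(E),$$
a contradiction.

**Case 4: $Z$ is a point and $\gamma\in\mathbb Z$.** Keep the original weights, which are now $(\alpha,\beta,\gamma)$, and put $P=Z$. We show that every non-zero form satisfies
$$\operatorname{ord}_P\varphi\le\frac85\cdot\frac{\deg\varphi}{|w|}.\tag{6}$$
Then $P$ is admissible and $D\le8/5$, contrary to Proposition 3.3(i).

By maximality, $\gamma$ is not in the semigroup generated by $\alpha$ and $\beta$. Hence $\beta<\gamma\le d-\alpha-\beta$, and so $\alpha\ge3$. Write $\gamma=j\beta-i\alpha$ with $2\le j\le\alpha-1$ and $i\ge1$. For suitable non-zero constants $c,c'$, the irreducible curves
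$$x^iz=cy^j,\qquad y^{\alpha-j}z=c'x^{\beta-i}$$
pass through $P$ and are smooth there. Their degrees satisfy
$$e_1\ge\max\{\gamma+\alpha,2\beta\},\qquad e_2\ge\max\{\gamma+\beta,2\alpha\},\qquad e_1+e_2=\gamma+d.$$
Put $e=\min\{e_1,e_2\}$. Then $|w|\le3e/2$. By Lemma 1.5, it remains to prove
$$5|w|\,e\le8d\gamma.\tag{7}$$

Since $e\le(\gamma+d)/2$, it is enough that $5(\alpha+\beta+\gamma)(\gamma+d)-16d\gamma\le0$. The left side is convex in $\gamma$. At the endpoints $\gamma=d-\alpha-\beta$ and $\gamma=\beta+1$, the condition reads
$$\frac1\alpha+\frac1\beta\le\frac6{11},\qquad\Big(2+\frac{\alpha-1}{\beta+1}\Big)\Big(1+\frac1\alpha+\frac1{\alpha\beta}\Big)\le\frac{16}5.$$
Both left sides decrease as $\beta$ increases. For $\beta=\alpha+1$, the second equals $3+6/(\alpha(\alpha+2))$. So both conditions hold whenever $\alpha\ge5$. They also hold for $(\alpha,\beta)=(3,7)$ and $(4,7)$, hence for $\alpha\in\{3,4\}$ and $\beta\ge7$.

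Five triples remain, and (7) holds for each of them:

| $(\alpha,\beta,\gamma)$ | $(3,4,5)$ | $(3,5,7)$ | $(4,5,6)$ | $(4,5,7)$ | $(4,5,11)$ |
|---|---|---|---|---|---|
| $e$ | 8 | 10 | 10 | 12 | 15 |
| $5\lvert w\rvert e$ | 480 | 750 | 750 | 960 | 1500 |
| $8d\gamma$ | 480 | 840 | 960 | 1120 | 1760 |

This proves (6). Every case is therefore impossible, and Theorem 0.3 follows. ∎
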